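\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bT{{\mathbb T}}
\def\bZ{{\mathbb Z}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\vt{\vartheta}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Drift and Pinning for Spatially Extended Hawkes Processes\\ with Frozen Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

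\begin{document}

\maketitle

\begin{abstract}
Spatially extended Hawkes processes with synaptic strengths of order $1/n$ fluctuate around a neural field equation. On the circle, these fluctuations make a stable bump of activity diffuse on the time scale $n$. We add to each synapse a frozen Gaussian term of size $g/\sqrt n$, with $g>0$ small but independent of $n$, so that every neuron receives a disordered input of order one. Our first main result shows that the bump then moves on the much shorter time scale $\sqrt n$, along a vector field which depends only on the synapses. Our second main result is a central limit theorem: this vector field converges to a stationary Gaussian process with explicit covariance. Hence the bump is either pinned at one of finitely many positions or rotates, and both cases have positive probability. The description holds up to time $\exp(n^{1/2-\varepsilon})$, and we prove that the exponent $1/2$ is optimal.
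\end{abstract}

\section{Introduction}

We study $n$ neurons placed at the points $x_i=i/n$ of the circle $\bT=\bR/\bZ$. Their spike trains $(N^1,\ldots,N^n)$ form a nonlinear Hawkes process \cite{hawkes,BM} with intensities
\begin{equation}\label{eq:model}
\begin{cases}
\lambda^i_t=f(U^i_{t-}),\\
U^i_t=\sum_{j=1}^n\Big(\frac{w(x_i-x_j)}{n}+\frac{g J_{ij}}{\sqrt n}\Big)h^j_t,\qquad h^j_t=\int_{-\infty}^te^{-(t-s)}dN^j_s.
\end{cases}
\end{equation}
Here $U^i_t$ is the \emph{membrane potential} of neuron $i$ and $f$ is the \emph{firing rate}. The even function $w$ gives the spatial structure of the synapses. The $J_{ij}$ are independent standard Gaussian variables, drawn once and for all. They form the \emph{frozen disorder}, whose strength is $g\geq0$.

For $g=0$ the potentials converge \cite{CDLO} to a solution of the \emph{neural field equation}
\begin{equation}\label{eq:NFE}
\partial_tu=-u+w*f(u).
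\end{equation}
Chevallier and Ost \cite{CO} proved a central limit theorem around this limit on bounded time intervals. They derived from it a stochastic neural field equation, whose noise has size $n^{-1/2}$ and is white in time. Such a small noise matters most when \eqref{eq:NFE} has a stable non-constant stationary solution, called a \emph{bump}. All its rotations are stationary too, and this circle of states is the classical model for the working memory of an angle. Finite-size effects decide how long the angle is remembered. For a cosine kernel and a steep sigmoid, Agathe-Nerine \cite{AN} proved that the position of the bump becomes a Brownian motion on the time scale $n$.

This conclusion relies on synapses that are exactly invariant under rotations. What remains of it in a heterogeneous network is the \emph{fine-tuning problem} of theoretical neuroscience. Simulations and first-order perturbation computations indicate that the bump drifts to a few preferred positions \cite{RSW,IHT,KE,SDG}. The same behavior is seen numerically in rate networks with disorder of size $n^{-1/2}$ \cite{MO}. The goal of this paper is to prove and quantify it for \eqref{eq:model}.

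The disorder in \eqref{eq:model} does not average out. Each potential splits into a smooth field $m_t(x_i)=n^{-1}\sum_jw(x_i-x_j)h^j_t$ and a disordered part of order $g$. The limit profile $u$ of the field therefore does not solve \eqref{eq:NFE}. It solves a self-consistent system, given in \eqref{eq:dmft}. Our first main result, Theorem \ref{thm:drift}, says that $m_t$ stays close to a rotation $u(\cdot-\theta_t)$ up to time $\exp(n^{1/2-\varepsilon})$, and that during all this time
\begin{equation}\label{eq:ode}
d\theta_t\approx n^{-1/2}V_n(\theta_t)\,dt.
\end{equation}
The function $V_n$ is computed from $J$ alone, by solving a fixed point equation. So the motion is the same in every trial, and the spiking noise does not appear at leading order. Our second main result, Theorem \ref{thm:CLT}, says that $V_n$ converges in law to a smooth stationary Gaussian process $V$, with a covariance that is exact to all orders in $g$. The number of angles that the network can store thus stays of order one as $n\to\infty$ (Corollary \ref{cor:pinning}). Finally, Theorem \ref{thm:life} shows that the profile itself is lost by time $\exp(C\sqrt n\log n)$, because a burst of a single neuron is enough to flatten it.

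The time scale is easy to guess. A white noise of size $n^{-1/2}$ moves the bump by $\sqrt{t/n}$, while a frozen force of the same size moves it by $t/\sqrt n$. To prove \eqref{eq:ode}, however, one must compute this force with an error $o(n^{-1/2})$, long after the state of the network has become dependent on $J$. Our mean-field estimates only have precision $n^{-c}$ for a small $c$. The gap is closed by symmetry. Exchanging a neuron with its mirror image about the center of the bump preserves the law of $J$, and this can be done independently for each pair. The force is therefore a sum with independent random signs, which improves every mean-field error by a factor $n^{-1/2}$. A change of measure then carries the estimates over to arbitrarily late times.

Mean-field equations for couplings of size $n^{-1/2}$ go back to \cite{SCS}. They were proved on bounded time intervals in \cite{BAG} and, with a spatial structure, in \cite{CT}. Hawkes processes on random graphs are followed for polynomial times in \cite{ANgraph}, in a regime where the disorder averages out and the equilibrium is unique. The result closest to ours is due to Lu\c{c}on and Poquet \cite{LP}. They show that small random frequencies make a synchronized Kuramoto model rotate on the time scale $\sqrt n$. In their model the disorder acts through the empirical law of the frequencies, so the speed is constant and there is no pinning. We know of no earlier proof of such slow dynamics for random couplings of size $n^{-1/2}$.

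Several tools are borrowed. The decomposition of time into blocks comes from \cite{BGP,LP}, and the removal of one neuron is the cavity method \cite{MPV}. Section \ref{sec:CLT} uses Bolthausen's conditioning technique \cite{Bol} with the perturbation device of \cite{BMN}. Our change of measure is in the spirit of dimension-free Harnack inequalities \cite{Wang}.

The results require $g\leq g_0$, where $g_0>0$ depends on $f$, $w$ and the bump, but not on $n$. We do not treat large $g$ or non-Gaussian disorder.

The paper is laid out as follows. Section \ref{sec:model} contains the notation, the model and the results. The limit equations are solved in Section \ref{sec:solutions}. Section \ref{sec:estimates} gives estimates for a network whose smooth field is held fixed. The limit of that network is identified in Section \ref{sec:limit}, and its reflection symmetry is used in Section \ref{sec:reflection}. Sections \ref{sec:convergence}, \ref{sec:CLT} and \ref{sec:life} prove the three theorems. Auxiliary facts are stated in Appendix \ref{app}.

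\section{General notation, model definition and main results}\label{sec:model}

\subsection{General notation}

Indices are taken modulo $n$. For functions on $\bT$, $\langle\cdot,\cdot\rangle$ is the $L^2$ product and $\|\cdot\|$ is the norm of the Sobolev space $H^2(\bT)$. For a fixed profile $\varphi$ and an angle $\theta$ we write $\varphi_\theta=\varphi(\cdot-\theta)$. When needed, a function is identified with the vector of its values at the $x_i$. Scalar functions act on vectors coordinate by coordinate.

On $\bR^n$, $|\cdot|$ is the Euclidean norm and $(\one_j)$ is the canonical basis. We set $\langle v,v'\rangle_n=n^{-1}v\cdot v'$ and $|v|_n=n^{-1/2}|v|$. With $e_k(x)=e^{2\pi\mathrm ikx}$, let
$$
Av=\frac1n\sum_{j=1}^nw(\cdot-x_j)v_j,\qquad \|v\|_*=\sum_{k\in\bZ}\frac{|\langle e_k,v\rangle_n|}{1+k^2}.
$$
For smooth $w$, Fourier expansion gives
\begin{equation}\label{eq:norms}
\|Av\|\leq C\|v\|_*,\qquad \|v\|_*\leq C|v|_n,\qquad |\langle v,\varphi\rangle_n|\leq C\|v\|_*\|\varphi\|.
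\end{equation}
For matrices $\|\cdot\|$ is the operator norm. We write $S=J/\sqrt n$, so that $U_t=m_t+gSh_t$ with $m_t=Ah_t$.

The letters $C$ and $c$ denote positive constants which may change from line to line and depend neither on $n$ nor on $g$. Estimates are stated for $n$ large, and $g_0$ is decreased finitely many times. A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$. Throughout,
$$\tau=(\log n)^2,\qquad\kappa=1/100.$$

\subsection{Model definition and main results}

\begin{assumption}\label{ass}
The function $f$ is smooth, $f$ and all its derivatives are bounded, and $\inf f>0$. The function $w$ is smooth and even. There is an even, non-constant solution $u^0$ of $u^0=w*f(u^0)$ which is linearly stable: $0$ is an algebraically simple eigenvalue of
$$\cL v=-v+w*(f'(u^0)v),$$
and the rest of the spectrum has negative real part.
\end{assumption}

\begin{remark}
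Take $f$ as above and increasing, and let $H(R)=\int\cos(2\pi x)f(R\cos2\pi x)dx$. The ratio $H(R)/R$ is positive and tends to $0$ at infinity, so its derivative is negative at some $R>0$. Then $w(x)=\frac R{H(R)}\cos2\pi x$ and $u^0(x)=R\cos2\pi x$ satisfy Assumption \ref{ass}. Indeed, the spectrum of $\cL$ consists of $-1$ and the two simple eigenvalues $0$ and $RH'(R)/H(R)-1<0$.
\end{remark}

For $s\geq0$ let $f^{[s]}(y)=\E f(y+g\sqrt s\,\xi)$, where $\xi$ is standard Gaussian. The limit profile $u$ and the limit covariance $Q$ of the disordered inputs solve
\begin{equation}\label{eq:dmft}
\begin{cases}
u=w*f^{[Q(0)]}(u),\\[2pt]
Q(t)=\frac{e^{-|t|}}2\int_\bT f^{[Q(0)]}(u(x))dx+\int_\bR\frac{e^{-|t-s|}}2\int_\bT\E\big[f(u(x)+gG_0)f(u(x)+gG_s)\big]dx\,ds,
\end{cases}
\end{equation}
where $G$ is a centered stationary Gaussian process with covariance $Q$. By Proposition \ref{prop:solutions} below, there is a unique solution with $u$ even and close to $u^0$, and $q=\lim_{t\to\infty}Q(t)$ exists. We set
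$$
\bar f=f^{[Q(0)]},\qquad F=f^{[Q(0)-q]},\qquad \psi=-\frac{u'}{\int\bar f'(u)u'^2},\qquad \phi=\bar f'(u)\psi.
$$

\begin{definition}
For $a\in\bR^n$, the \emph{network clamped at $a$} is the Markov process $h$ on $\bR_+^n$ given by $dh_t=-h_tdt+dN_t$, where $N$ has no simultaneous jumps and has intensity $\lambda(h_{t-})$ with
$$\lambda(h)=f(a+gSh).$$
\end{definition}

If $\|S\|\leq3$ and $g\leq g_0$, this process has a unique invariant law (Corollary \ref{cor:ergodic}). We start the network as in a memory task: a cue holds the field in place and is removed at time $0$.

\begin{definition}\label{def:network}
Given $J$, the process $(h_t)_{t\leq0}$ is the stationary network clamped at $u$. For $t>0$ the intensities are given by \eqref{eq:model}.
\end{definition}

For $\|S\|\leq3$ and $g\leq g_0$, the map $r\mapsto F(u_\theta+gSr)$ is a contraction of $\bR^n$ with ratio at most $1/2$. We define $r(\theta)$ and the \emph{drift} $V_n$ by
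\begin{equation}\label{eq:Vn}
r(\theta)=F\big(u_\theta+gSr(\theta)\big),\qquad V_n(\theta)=\frac1{\sqrt n}\sum_{i=1}^n\psi(x_i-\theta)\,r_i(\theta).
\end{equation}
The event $\|S\|>3$ has probability at most $2e^{-cn}$. On it, $h_0$ and $V_n$ may be defined arbitrarily.

In the following statements, Assumption \ref{ass} holds and $g\in(0,g_0]$ is fixed, where $g_0=g_0(f,w,u^0)>0$. For $\varepsilon\in(0,1/2)$ we write $T_n=\exp(n^{1/2-\varepsilon})$.

\begin{thm}\label{thm:drift}
For each $n$ there is a continuous adapted real process $(\theta_t)_{t\geq0}$ such that, for every $\varepsilon$, the quantities
$$
|\theta_0|,\qquad\sup_{0\leq t\leq T_n}\|m_t-u_{\theta_t}\|,\qquad
\sup_{\substack{0\leq t'\leq t\leq T_n\\ t-t'\leq\sqrt n}}\Big|\theta_t-\theta_{t'}-\frac1{\sqrt n}\int_{t'}^tV_n(\theta_s)ds\Big|
$$
tend to $0$ in probability as $n\to\infty$.
\end{thm}

To describe the limit of $V_n$, let $(Z,Z')$ be a centered Gaussian pair with variances $q$ and covariance $\Gamma(\theta)$, where $\Gamma(\theta)$ is the unique solution in $[-q,q]$ of
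\begin{equation}\label{eq:Gamma}
\Gamma(\theta)=\int_\bT\E\big[F(u(x)+gZ)F(u(x-\theta)+gZ')\big]dx.
\end{equation}

\begin{thm}\label{thm:CLT}
The sequence $(V_n)$ converges in law in $\mathcal C(\bT)$ to the centered stationary Gaussian process $V$ with covariance
\begin{equation}\label{eq:K}
K(\theta)=\int_\bT\psi(x)\psi(x-\theta)\Cov\big(F(u(x)+gZ),F(u(x-\theta)+gZ')\big)dx.
\end{equation}
\end{thm}

The paths of $V$ are smooth. Let $\Theta$ solve $\dot\Theta=V(\Theta)$ with $\Theta_0=0$, and let $\Theta_\infty\in[-\infty,\infty]$ be its limit.

\begin{corollary}\label{cor:pinning}
\begin{enumerate}
\item The pair $(V_n,(\theta_{t\sqrt n})_{t\geq0})$ converges in law to $(V,\Theta)$, locally uniformly in time.
\item Almost surely $V$ has finitely many zeros, all simple. The mean number of stable zeros is $\frac1{2\pi}\sqrt{-K''(0)/K(0)}$. The probability that $V$ has a zero lies strictly between $0$ and $1$.
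\item Let $s_n\leq T_n$ with $s_n/\sqrt n\to\infty$. Jointly with Item 1, the infimum and the supremum of $\theta$ over $[s_n,T_n]$ both converge in law to $\Theta_\infty$. If $V$ has a zero, then $\Theta_\infty$ is a stable zero \emph{(pinning)}. Moreover $\sqrt n\,\theta_{s_n}/s_n$ converges jointly to a limit, which is $0$ if $V$ has a zero and $(\int_\bT1/V)^{-1}$ otherwise \emph{(rotation)}.
\end{enumerate}
\end{corollary}

\begin{thm}\label{thm:life}
For $\eta>0$ let $\sigma_\eta=\inf\{t\geq0:\inf_\theta\|m_t-u_\theta\|>\eta\}$. If $\eta$ is small enough, there is a constant $C_g$ such that for every $\varepsilon$,
$$\P\big(\exp(n^{1/2-\varepsilon})\leq\sigma_\eta\leq\exp(C_g\sqrt n\log n)\big)\to1.$$
\end{thm}

The proof of Theorem \ref{thm:drift} has several steps. We compare the true network with networks clamped at rotations of the bump. These forget their past at a rate independent of $n$ (Proposition \ref{prop:gradient}). Their mean rates are close to $r(\theta)$ (Proposition \ref{prop:limit}), and by symmetry they exert the force $V_n/\sqrt n$ on the bump (Proposition \ref{prop:good}). The true field differs from the clamped one by about $n^{-1/2}$ (Proposition \ref{prop:apriori}). This could change the force at leading order, through the response of the disordered inputs. Lemma \ref{lem:response} shows that this response vanishes.

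\section{Solutions of the limit equations}\label{sec:solutions}

The operator $\cL$ is a compact perturbation of $-\mathrm{Id}$ and its kernel is spanned by the odd function $(u^0)'$. So $\cL$ is invertible on even functions. The kernel of its adjoint is spanned by $f'(u^0)(u^0)'$. Since $0$ is simple, this function has a multiple $\phi^0$ with $\langle\phi^0,(u^0)'\rangle=-1$. For some $\gamma\in(0,1/8)$,
\begin{equation}\label{eq:semigroup}
\|e^{t\cL}v\|\leq Ce^{-2\gamma t}\|v\|\qquad\text{whenever }\langle\phi^0,v\rangle=0.
\end{equation}

For $\eta_0>0$, let $\mathcal X$ be the set of pairs $(u,Q)$ where $u$ is even, $\|u-u^0\|\leq\eta_0$, and $Q$ is a continuous stationary covariance function with $Q(0)\leq\|f\|_\infty/2+\|f\|_\infty^2$.

\begin{proposition}\label{prop:solutions}
For $\eta_0$ and then $g_0$ small enough, \eqref{eq:dmft} has a unique solution in $\mathcal X$, and $\|u-u^0\|\leq Cg^2$. An element of $\mathcal X$ that solves \eqref{eq:dmft} up to an error $\delta$ in $H^2\times L^\infty$ is within $C\delta$ of this solution. The limit $q$ exists, $0<q\leq Q(0)$, and $q$ is the unique solution $s\geq0$ of
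\begin{equation}\label{eq:q}
s=\int_\bT\E\big[F(u(x)+g\sqrt s\,\xi)^2\big]dx.
\end{equation}
Equation \eqref{eq:Gamma} has a unique solution, and $\Gamma$ and $K$ are smooth.
\end{proposition}

\begin{proof}
Let $\mathsf T_1(u,Q)=u-\cL^{-1}(w*f^{[Q(0)]}(u)-u)$, and let $\mathsf T_2(u,Q)$ be the right-hand side of the second equation. By Gaussian interpolation (Fact 3 of the appendix), both maps are $Cg^2$-Lipschitz in $Q$. In $u$, their Lipschitz constants are $C(\eta_0+g)$ and $C$ respectively. Also $\|\mathsf T_1(u^0,Q)-u^0\|\leq Cg^2$, and $\mathsf T_2(u,Q)$ is a covariance function satisfying the bound in the definition of $\mathcal X$. So $(\mathsf T_1,\mathsf T_2)$ is a contraction of $\mathcal X$ for the norm $\|u\|+g\|Q\|_\infty$. The four Lipschitz bounds also give the claim on approximate solutions.

The map preserves the closed set of pairs for which $Q$ has a limit at infinity, and $\mathsf T_2\geq(\inf f)^2$. Letting $t\to\infty$ in \eqref{eq:dmft} shows that $q$ solves \eqref{eq:q}, whose right-hand side is $Cg^2$-Lipschitz in $s$. The right-hand side of \eqref{eq:Gamma} lies in $[0,q]$ by the Cauchy--Schwarz inequality. By Fact 3 it is smooth in $(\theta,\Gamma)\in\bT\times[-q,q]$, with derivative $O(g^2)$ in $\Gamma$. The implicit function theorem concludes.
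\end{proof}

In particular $\psi$ and $\phi$ are well defined and odd. Differentiating the first equation of \eqref{eq:dmft} gives
\begin{equation}\label{eq:adjoint}
w*\phi=\psi,\qquad\langle\phi,u'\rangle=-1.
\end{equation}

\section{First estimates}\label{sec:estimates}

Fix $a\in\bR^n$ and a matrix $S$ with $\|S\|\leq3$. Let $(P_t)$ be the semigroup of the clamped network. For $\Phi:\bR_+^n\to\bR$ set
$$
\nabla\Phi(h)=\big(\Phi(h+\one_j)-\Phi(h)\big)_j,\qquad
[\Phi]=\sup_{h}\sup_{0<b\leq1}\frac1b\Big(\sum_j|\Phi(h+b\one_j)-\Phi(h)|^2\Big)^{1/2}.
$$
We only use functions with $[\Phi]<\infty$. They are $[\Phi]$-Lipschitz for the $\ell^1$ norm.

Decomposing at the first jump shows that, along a path without spikes, $s\mapsto P_{t-s}\Phi(h_s)$ has derivative $-\lambda\cdot\nabla P_{t-s}\Phi(h_s)$. Hence, for \emph{every} locally finite spike path without simultaneous jumps,
\begin{equation}\label{eq:duhamel}
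\Phi(h_t)=P_{t-t_0}\Phi(h_{t_0})+\int_{t_0}^t\nabla P_{t-s}\Phi(h_{s-})\cdot\big(dN_s-\lambda(h_s)ds\big).
\end{equation}

\begin{lemma}\label{lem:increments}
Let $X_i(h)=\chi_i(g(Sh)_i)$, where $|\chi_i'|,|\chi_i''|\leq C$. For $0<b\leq1$, the matrix $(X_i(h+b\one_j)-X_i(h))_{ij}$ has norm at most $Cgb$. In particular $[v\cdot X]\leq Cg|v|$ for all $v\in\bR^n$.
\end{lemma}

\begin{proof}
The entries are $gb\chi_i'S_{ij}+O(g^2b^2S_{ij}^2)$. The first matrix has norm at most $Cgb$. The row and column sums of $(S_{ij}^2)$ are at most $9$, so Schur's test bounds the second.
\end{proof}

\begin{proposition}\label{prop:gradient}
For $g\leq g_0$ we have $[P_t\Phi]\leq2e^{-t/2}[\Phi]$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Start the network from $h$, and let $M$ be the compensated spike process. If the starting point is $h+b\one_j$, the same spikes produce the state $h_s+be^{-s}\one_j$. By Girsanov's theorem \cite{Bre}, the law of the spikes from this new starting point has a density $Z^j$, with $Z^j_0=1$ and
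$$
dZ^j_s=Z^j_{s-}\sum_iB_{ij}(s)dM^i_s,\qquad B_{ij}(s)=\frac{\lambda_i(h_{s-}+be^{-s}\one_j)}{\lambda_i(h_{s-})}-1.
$$
Lemma \ref{lem:increments} gives $\|B(s)\|\leq Cgbe^{-s}$. Hence $\E(Z^j_s)^2\leq e^{Cg^2}\leq2$. Now
$$
P_t\Phi(h+b\one_j)-P_t\Phi(h)=\E\big[Z^j_t\big(\Phi(h_t+be^{-t}\one_j)-\Phi(h_t)\big)\big]+\E\big[(Z^j_t-1)\Phi(h_t)\big].
$$
As a vector indexed by $j$, the first term has norm at most $\sqrt2be^{-t}[\Phi]$. We have $\E(Z^j_t-1)^2\leq Cb^2$, and the variance of $\Phi(h_t)$ is at most $Cn^2(1+t)^2[\Phi]^2$. So $\beta(t)=[P_t\Phi]$ is locally bounded.

Let $v$ be a unit vector, and write $vZ_s$ for the vector $(v_jZ_s^j)_j$. Then $\E|vZ_s|\leq\sqrt2$. By \eqref{eq:duhamel} and the isometry for stochastic integrals,
\begin{align*}
\sum_jv_j\E\big[(Z^j_t-1)\Phi(h_t)\big]&=\E\int_0^t\sum_i\lambda_i(h_s)\big(B(s)(vZ_s)\big)_i\big(\nabla P_{t-s}\Phi(h_s)\big)_i\,ds\\
&\leq Cgb\int_0^te^{-s}\beta(t-s)ds.
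\end{align*}
Thus $e^t\beta(t)\leq\sqrt2[\Phi]+Cg\int_0^te^s\beta(s)ds$, and Gronwall's lemma gives the result.
\end{proof}

The \emph{response matrix} is defined by $R_t(h)_{ij}=P_t\lambda_i(h+\one_j)-P_t\lambda_i(h)$. By Lemma \ref{lem:increments} and Proposition \ref{prop:gradient},
\begin{equation}\label{eq:R}
\|R_t(h)\|\leq Cge^{-t/2}.
\end{equation}

\begin{corollary}\label{cor:ergodic}
The clamped network has a unique invariant law $\pi$, and
\begin{gather}
|P_t\Phi(h)-\pi\Phi|\leq Ce^{-t/2}[\Phi](n+|h|_{\ell^1}),\label{eq:forget}\\
\Var(\Phi(h_t)\mid h_0)\leq C[\Phi]^2,\qquad\Var_\pi\Phi\leq C[\Phi]^2.\label{eq:var}
\end{gather}
If primes refer to another pair $(a',S')$ with $\|S'\|\leq3$, then
\begin{equation}\label{eq:perturb}
|P'_t\Phi-P_t\Phi|\leq2[\Phi]\int_0^te^{-(t-s)/2}P'_s|\lambda'-\lambda|\,ds,\qquad|\pi'\Phi-\pi\Phi|\leq4[\Phi]\,\pi'|\lambda'-\lambda|.
\end{equation}
\end{corollary}

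\begin{proof}
The semigroup preserves Lipschitz functions, and the laws of $h_t$ are tight because the rates are bounded. So an invariant law exists, and any invariant law satisfies $\pi(h^j)\leq\|f\|_\infty$. Proposition \ref{prop:gradient} gives \eqref{eq:forget} and uniqueness. For \eqref{eq:var}, take the variance in \eqref{eq:duhamel}. For \eqref{eq:perturb}, take its expectation under the primed dynamics. In both cases, then let $t\to\infty$.
\end{proof}

Let $\rho(a)=\pi(\lambda)=\pi(h)\in\bR^n$ be the vector of stationary rates. By \eqref{eq:perturb} and Lemma \ref{lem:increments},
\begin{equation}\label{eq:rho}
|\rho'-\rho-\pi'(\lambda'-\lambda)|_n\leq Cg\,\pi'|\lambda'-\lambda|_n.
\end{equation}

We now let $S$ be random. When averaging a quantity such as $\rho$ or $r(\theta)$ over $J$, we first replace $S$ by its Hilbert--Schmidt projection onto the convex set $\{\|S\|\leq3\}$. This projection is $1$-Lipschitz, commutes with relabeling the neurons, and changes $S$ only with negligible probability. By \eqref{eq:rho} and \eqref{eq:Vn}, $\rho$ and $r(\theta)$ are then $Cn^{-1/2}$-Lipschitz functions of $J$, from the Hilbert--Schmidt norm to $|\cdot|_n$.

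The next profile removes the bias of the finite network exactly.

\begin{proposition}
There is an even function $u^n$ such that $u^n=A\,\E\rho(u^n)$ and $\|u^n-u^0\|\leq C(g+1/n)$.
\end{proposition}

\begin{proof}
The map $\mathsf T(a)=A\,\E\rho(a)$ preserves even functions, and $\|\mathsf T(u^0)-u^0\|\leq C(g+1/n)$. Let $a,a'$ be within $\eta_0$ of $u^0$. We use \eqref{eq:rho}, Taylor's formula, the bound $\pi'|Sh|_n\leq C$ and a Riemann sum estimate to get
$$\|\mathsf T(a')-\mathsf T(a)-w*(f'(u^0)(a'-a))\|\leq C(\eta_0+g+1/n)\|a'-a\|.$$
So, for small $\eta_0$ and $g_0$, the map $a\mapsto a-\cL^{-1}(\mathsf T(a)-a)$ is a contraction of the ball of even functions with center $u^0$ and radius $\eta_0$.
\end{proof}

\section{Limit equation}\label{sec:limit}

In this section and the next, the network is clamped at $u^n$ unless otherwise stated. We write
$$D(h)=\operatorname{diag}\big(f'(u^n+gSh)\big).$$
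Let $\P_0$ be the joint law of $J$ and of the network started from $h_0=0$, and let
$$\cQ_s=\big\{\|S\|\leq3,\ \max_jN^j_s\leq2n^\kappa\big\}.$$
The superscript $(j)$ refers to the matrix $S^{(j)}$ obtained by setting the $j$-th column of $S$ to zero. We first show that the output of one neuron has little effect.

\begin{lemma}\label{lem:column}
Let $s\leq n^\kappa$, $t\leq\tau$ and $b\in\{0,1\}$. Let $\Phi$ be a function which depends on $J$ only through $S^{(j)}$, with $[\Phi]\leq C$ when $\|S^{(j)}\|\leq3$. Then
\begin{gather}
\P_0\big(\cQ_s,\ |(P_t-P^{(j)}_t)\Phi(h_s+b\one_j)|>3n^{-\kappa}\big)\leq\exp(-n^{0.9}),\label{eq:column}\\
\P_0\big(\cQ_s,\ \max_{i,j}|R_t(h_s)_{ij}|>Cn^{-\kappa}\big)\leq3n^2\exp(-n^{0.9}).\label{eq:entries}
\end{gather}
\end{lemma}

\begin{proof}
Add $b\one_j$ to the state at time $s$ and let the network continue. By \eqref{eq:duhamel} for $P^{(j)}$, the difference in \eqref{eq:column} equals
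$$
\int_0^te^{-(t-t')/2}\E_0[W_{t'}\mid J,\cF_s]dt',\qquad W_{t'}=e^{(t-t')/2}\big((\lambda-\lambda^{(j)})\cdot\nabla P^{(j)}_{t-t'}\Phi\big)(h_{s+t'}),
$$
where $\cF_s$ is the past of the spikes. When $\|S\|\leq3$ we have $|W_{t'}|\leq Ch^j_{s+t'}$. Let
$$\mathcal B_{t'}=\{\|S\|\leq3,\ N^j_{s+t'}\leq n^{2\kappa},\ |W_{t'}|>n^{-\kappa}\}.$$

Suppose first that the spikes are generated with $S^{(j)}$ from time $0$. Then the $j$-th column of $S$ is independent of $S^{(j)}$ and of the spikes. Condition on these, with $\|S^{(j)}\|\leq3$ and $N^j_{s+t'}\leq n^{2\kappa}$. By Proposition \ref{prop:gradient}, $W_{t'}$ is a $Cn^{2\kappa}$-Lipschitz function of the column, whose entries have variance $1/n$. By Taylor's formula its mean is $O(n^{4\kappa-1/2})$. Gaussian concentration bounds the probability of $\mathcal B_{t'}$ by $2\exp(-cn^{1-6\kappa})$.

On $\mathcal B_{t'}$ we have $\int_0^{s+t'}|\lambda-\lambda^{(j)}|^2\leq Cn^{5\kappa}$. We apply Lemma \ref{lem:change} given $J$, and then Jensen's inequality. This gives $\P_0(\mathcal B_{t'})\leq\exp(-cn^{0.94})$ for the original dynamics. By Markov's inequality, $\int_0^t\P_0(\mathcal B_{t'}\mid J,\cF_s)dt'\leq1/n$ outside an event of probability $\exp(-n^{0.9})$. On $\cQ_s$, the event $N^j_{s+t'}>n^{2\kappa}$ contributes negligibly to the conditional expectation, because the rates are bounded. This proves \eqref{eq:column}.

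Now take $\Phi=\lambda_i^{(j)}$, with $b=0$ and $b=1$. The function $P_t^{(j)}\lambda^{(j)}_i$ does not depend on $h^j$, and $|\lambda_i-\lambda_i^{(j)}|\leq C|S_{ij}|h^j$. So, on $\cQ_s$ and outside the two exceptional events, $|R_t(h_s)_{ij}|\leq6n^{-\kappa}+C|S_{ij}|n^\kappa$. Since $\P(|S_{ij}|>n^{-2\kappa})\leq\exp(-n^{0.9})$, we obtain \eqref{eq:entries}.
\end{proof}

\begin{proposition}\label{prop:limit}
We have
$$\|u^n-u\|+\max_i|\E\,\pi(D_{ii})-\bar f'(u(x_i))|+\E|\rho-r(0)|_n\leq Cn^{-c}.$$
\end{proposition}

\begin{proof}
In this proof $h$ is stationary, and $\E$ averages over $J$ and the spikes. Set
$$Q_n(t)=\E\langle h_0,h_t\rangle_n,\qquad q_n=\E|\rho|_n^2.$$
By \eqref{eq:var} and Proposition \ref{prop:gradient},
\begin{equation}\label{eq:decorrelation}
|Q_n(t)-q_n|+\big|\E[\lambda_i(h_0)\lambda_i(h_t)]-\E\rho_i^2\big|\leq Ce^{-|t|/2}.
\end{equation}

{\bf Concentration of the overlaps.} Let $\hat h^j=h^j\wedge\tau$. By Lemma \ref{lem:domination}, replacing $h$ by $\hat h$ produces negligible errors. Given $J$ and $h_0$, the overlap $\langle\hat h_0,\hat h_t\rangle_n$ is a function of $h_t$ with seminorm $[\,\cdot\,]$ at most $\tau/\sqrt n$. Its conditional mean $\langle\hat h,P_t\hat h\rangle_n$ has seminorm at most $C\tau/\sqrt n$, by Proposition \ref{prop:gradient} and the product rule. By \eqref{eq:var}, the variance of the overlap given $J$ is at most $C\tau^2/n$.

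By \eqref{eq:perturb}, replacing $S$ by $S'$ changes its mean given $J$ by at most $C\tau\,\pi'|(S-S')h|_n$. This mean is therefore a $C\tau n^{-1/2}$-Lipschitz function of $J$, and it changes by $O(\tau/\sqrt n)$ when a column is erased. The same argument applies to $\langle h_0,\rho\rangle_n$ and $|\rho|_n^2$. Thus the Gram matrix of $(h_0,h_t,\rho)$ for $\langle\cdot,\cdot\rangle_n$ is within $C\tau/\sqrt n$, in $L^1$, of
$$\Sigma_t=\begin{pmatrix}Q_n(0)&Q_n(t)&q_n\\Q_n(t)&Q_n(0)&q_n\\q_n&q_n&q_n\end{pmatrix}.$$
This holds for the network $S$ and for each network $S^{(i)}$.

{\bf The inputs are Gaussian.} Let $t\leq\tau$, and let $\chi_1,\chi_2,\chi_3$ be bounded by $C$ together with their first two derivatives. We claim that, uniformly in $i$,
\begin{equation}\label{eq:gaussian}
\E\big[\chi_1((Sh_0)_i)\chi_2((Sh_t)_i)\chi_3((S\rho)_i)\big]=\E\big[\chi_1(Z_1)\chi_2(Z_2)\chi_3(Z_3)\big]+O(n^{-\kappa}),
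\end{equation}
where $(Z_1,Z_2,Z_3)$ is centered Gaussian with covariance $\Sigma_t$.

We discard the event $\|S\|>3$. By \eqref{eq:perturb}, the difference in \eqref{eq:column} is always at most $C(1+h^j_s)$, so \eqref{eq:column} yields a bound in $L^1$. Use it with $(s,t)=(0,\tau)$, then with $s=\tau$, and apply \eqref{eq:forget}. For $\Phi$ as in Lemma \ref{lem:column} with $j=i$, this gives
$$\E|\pi\Phi-\pi^{(i)}\Phi|\leq Cn^{-\kappa},\qquad\E\,\pi|(P_t-P_t^{(i)})\Phi|\leq Cn^{-\kappa}.$$
Let $G(h)=(S^{(i)}h)_i=(Sh)_i-S_{ii}h^i$, so that $[G]\leq3$. Apply the second bound to $\chi_2(G)$. Apply the first to $\chi_1(G)P^{(i)}_t\chi_2(G)$ and to $G$. Up to $O(n^{-\kappa})$, we may therefore compute the left-hand side of \eqref{eq:gaussian} in the network $S^{(i)}$.

In that network the neurons $k\neq i$ evolve independently of the row $(S_{ik})_{k\neq i}$. Condition on their couplings and their trajectories. The three inputs are then exactly Gaussian. Their covariance is the Gram matrix above, with the $i$-th coordinates deleted. Fact 3 gives \eqref{eq:gaussian}.

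{\bf Identification of the limit.} Write $h^j_t=\int_{-\infty}^te^{-(t-s)}\lambda_j(h_s)ds+H^j_t$, where $H^j_t=\int_{-\infty}^te^{-(t-s)}dM^j_s$. Then $\E[H^j_0H^j_t]=\frac12e^{-|t|}\E\rho_j$. For all $s$ and $t$, \eqref{eq:duhamel} gives
$$|\E[\lambda_j(h_s)H^j_t]|\leq C\int_0^\infty\E\,\pi|(R_{t'})_{jj}|\,dt'\leq C\tau n^{-\kappa},$$
where we used \eqref{eq:R}, \eqref{eq:forget} and \eqref{eq:entries}. Therefore
$$Q_n(t)=\frac{e^{-|t|}}{2n}\sum_j\E\rho_j+\int_\bR\frac{e^{-|t-s|}}2\E\langle\lambda(h_0),\lambda(h_s)\rangle_nds+O(n^{-c}).$$
By \eqref{eq:gaussian} and \eqref{eq:decorrelation}, the pair $(u^n,Q_n)$ solves \eqref{eq:dmft} up to $O(n^{-c})$. It lies in $\mathcal X$ by Lemma \ref{lem:domination}. Proposition \ref{prop:solutions} gives $\|u^n-u\|+\|Q_n-Q\|_\infty\leq Cn^{-c}$, and hence $|q_n-q|\leq Cn^{-c}$.

The estimate on $D_{ii}$ now follows from \eqref{eq:gaussian}. Next let $F_i=F(u(x_i)+g(S\rho)_i)$. By \eqref{eq:decorrelation} and \eqref{eq:gaussian} with $t=\tau$, each of $\E\rho_i^2$, $\E[\rho_iF_i]$ and $\E F_i^2$ equals $\E[F(u(x_i)+g\sqrt q\xi)^2]+O(n^{-c})$. So $\E|\rho-F(u+gS\rho)|_n^2\leq Cn^{-c}$. By contraction, $|\rho-r(0)|_n\leq2|\rho-F(u+gS\rho)|_n$, which ends the proof.
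\end{proof}

\section{Reflection symmetry}\label{sec:reflection}

Give an independent uniform sign $\epsilon_i=\epsilon_{-i}$ to each pair $\{i,-i\}$. Let $\varpi$ be the permutation matrix which exchanges $i$ and $-i$ exactly when $\epsilon_i=-1$. Then $\varpi v=v$ for an even vector $v$, and $\varpi v=\epsilon v=(\epsilon_iv_i)_i$ for an odd one.

The vectors $u^n$ and $u$ are even. So under $\P_0$, the pair $(\varpi S\varpi,\varpi N)$ has the same law as $(S,N)$. This substitution transforms $\rho$, $r(0)$, $D(h_s)$ and $R_t(h_s)$ into $\varpi\rho$, $\varpi r(0)$, $\varpi D(h_s)\varpi$ and $\varpi R_t(h_s)\varpi$.

The following quantity measures how a smooth change of the field affects the force on the bump through the disordered inputs:
$$\cE(h)=\int_0^\tau\|D(h)R_t(h)^{\top}\psi\|_*\,dt.$$
By \eqref{eq:R} it is bounded by $C$. By Proposition \ref{prop:gradient} it is $Cn\tau$-Lipschitz for the $\ell^1$ norm.

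\begin{lemma}\label{lem:response}
For $s\leq n^\kappa$ we have $\P_0(\cQ_s,\ \cE(h_s)>n^{-\kappa/2})\leq\exp(-n^{0.8})$.
\end{lemma}

\begin{proof}
Fix $t\leq\tau$ and let $B=R_t(h_s)D(h_s)$. We work on $\cQ_s\cap\{\max_{i,j}|B_{ij}|\leq Cn^{-\kappa}\}$. This event is invariant under the substitution, and $\|B\|\leq C$ on it. Let $e$ be the real or imaginary part of $e_k$. On this event, $n^{-1}\psi^\top Be$ has the same law as $n^{-1}(\epsilon\psi)^\top B\varpi e$. Condition on $B$.

If $e$ is a cosine, then $\varpi e=e$. We obtain a linear form in the signs, whose coefficients have Euclidean norm at most $Cn^{-1/2}$. If $e$ is a sine, then $\varpi e=\epsilon e$. We obtain a quadratic form in the signs, whose matrix has operator norm at most $C/n$, Hilbert--Schmidt norm at most $Cn^{-1/2}$ and trace $O(n^{-\kappa})$. In both cases Fact 4 bounds the form by $Cn^{-\kappa}$, outside an event of probability $2\exp(-cn^{1-2\kappa})$.

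Take a union bound over $|k|\leq n$. The other modes contribute $O(1/n)$ to $\|\cdot\|_*$. Together with \eqref{eq:entries}, this gives
$$\P_0(\cQ_s,\ \|B^\top\psi\|_*>Cn^{-\kappa})\leq n^3\exp(-n^{0.9}).$$
By Fubini's theorem and Markov's inequality, the set of $t\leq\tau$ for which this event occurs has measure at most $1/n$, outside an event of probability $\exp(-n^{0.8})$. In that case $\cE(h_s)\leq C\tau n^{-\kappa}\leq n^{-\kappa/2}$ on $\cQ_s$.
\end{proof}

For $\vt\in n^{-1}\bZ$, the superscript $\vt$ refers to the network clamped at $u^n_\vt$, with $\psi_\vt$ in place of $\psi$. There are $n$ such networks, and each has the law of the network $\vt=0$ up to a rotation. The next statement collects what we need to know about $J$.

\begin{proposition}\label{prop:good}
There is $c_0\in(0,\kappa/2]$ with the following property. Let $1\leq L\leq n^{\kappa/2}$. With probability tending to $1$, $\|S\|\leq3$ and, for all $\vt\in n^{-1}\bZ$:
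\begin{enumerate}
\item $\|A\rho^\vt-u^n_\vt\|\leq\tau/\sqrt n$;
\item $\|\pi^\vt(D^\vt\psi_\vt)-\phi_\vt\|_*\leq n^{-c_0}$;
\item $|\sqrt n\langle\psi_\vt,\rho^\vt\rangle_n-V_n(\vt)|\leq n^{-c_0}$;
\item the network clamped at $u^n_\vt$ and started from $0$ is in $\cG^\vt$ at time $\tau$ with probability at least $1-1/n$. Here $\cG^\vt$ is the set of $h\in[0,n^\kappa]^n$ such that this network, started from $h$, satisfies
\begin{equation}\label{eq:G}
p(h):=\P\Big(\int_0^L\cE^\vt(h_s)ds>2Ln^{-\kappa/2},\ \max_jN^j_L\leq n^\kappa\ \Big|\ J,\ h_0=h\Big)\leq\exp(-n^{0.7}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to show that each item fails for $\vt=0$ with probability $o(1/n)$.

By \eqref{eq:perturb}, $\langle e_k,\rho\rangle_n$ and $\langle e_k,\pi(D\psi)\rangle_n$ are $Cn^{-1/2}$-Lipschitz functions of $J$. Gaussian concentration and Jensen's inequality show that $\|\rho-\E\rho\|_*$ and $\|\pi(D\psi)-\E\pi(D\psi)\|_*$ have Gaussian tails at scale $n^{-1/2}$. Items 1 and 2 then follow from the definition of $u^n$ and from Proposition \ref{prop:limit}.

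In the same way, $|\rho-r(0)|_n\leq Cn^{-c}$ outside an event of negligible probability. The variable $\sqrt n\langle\psi,\rho-r(0)\rangle_n$ has the law of $\sqrt n\langle\epsilon\psi,\rho-r(0)\rangle_n$. By Hoeffding's inequality its absolute value exceeds $\tau n^{-c}$ with negligible probability. This is Item 3.

Since $\cE\leq C$, the event in \eqref{eq:G} forces $\cE(h_s)>n^{-\kappa/2}$ on a set of times of measure at least $cLn^{-\kappa/2}$. Lemma \ref{lem:response} and the Markov property at time $\tau$ give
$$\E_0\big[p(h_\tau);\ \|S\|\leq3,\ \max_jN^j_\tau\leq n^\kappa\big]\leq Cn^{\kappa/2}\exp(-n^{0.8}).$$
The event $\max_jN^j_\tau>n^\kappa$ has negligible probability. So $\P_0(\|S\|\leq3,\ h_\tau\notin\cG^0)$ is negligible, and Item 4 follows from Markov's inequality.
\end{proof}

\section{Convergence}\label{sec:convergence}

We return to the network of Definition \ref{def:network} and prove Theorem \ref{thm:drift}. We write $\lambda_t$ for its intensity, $M$ for its compensated spike process and $(\cF_t)$ for its filtration.

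We decrease $c_0$ so that $\|u^n-u\|=o(n^{-c_0})$. It is enough to treat $\varepsilon\leq c_0$. Set
$$\ell=\lceil n^{\varepsilon/3}\rceil,\qquad t_k=k\ell,\qquad L=\ell+2\tau.$$
Fix $J$ as in Proposition \ref{prop:good}. Probabilities in this section are conditional on $J$, and the estimates are uniform in such $J$.

Let $\Omega_1$ be the event that $\|m_0-u^n\|\leq n^{-c_0}$ and that $|h_t|_n\leq C$ for all $t\in[-\ell,2T_n]$. By \eqref{eq:var}, $\E\|m_0-A\rho(u)\|\leq Cn^{-1/2}$. By \eqref{eq:rho} and Item 1, $\|A\rho(u)-u^n\|=o(n^{-c_0})$. With Lemma \ref{lem:domination}, this gives $\P(\Omega_1)\to1$.

For a scalar or vector function $\Phi$, define
$$\cM^\vt_t(\Phi)=\int_{t-\tau}^t\nabla P^\vt_{t-s}\Phi(h_{s-})\cdot dM_s.$$
On $\Omega_1$, \eqref{eq:duhamel} and \eqref{eq:forget} give, up to a negligible error,
\begin{equation}\label{eq:main}
\Phi(h_t)=\pi^\vt\Phi+\cM^\vt_t(\Phi)+\int_{t-\tau}^t\nabla P^\vt_{t-s}\Phi(h_s)\cdot(\lambda_s-\lambda^\vt(h_s))ds.
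\end{equation}
This identity is pathwise, so it may be used with a random $\vt$.

\subsection{The phase and an a priori bound}

Let $z_t=\int_0^te^{-(t-s)}A\,dM_s$ and $\bar m_t=m_t-z_t$. Then $\partial_t\bar m_t=-\bar m_t+A\lambda_t$. On $\Omega_1$, $\bar m_t$ is bounded in $H^3(\bT)$.

We define the phase by the condition $\langle\phi^0,v_t\rangle=0$, where $v_t=\bar m_t(\cdot+\theta_t)-u^n$. Fix a small $\eta_1>0$. As long as $\|v_t\|\leq\eta_1$, the derivative of this condition in $\theta$ is $-1+O(g+\eta_1)$. If $\|m_0-u^n\|\leq n^{-c_0}$, the implicit function theorem therefore gives a locally Lipschitz solution $\theta_t$, with $|\theta_0|+\|v_0\|\leq Cn^{-c_0}$. We freeze it when $\|v_t\|$ reaches $\eta_1$. If $\|m_0-u^n\|>n^{-c_0}$, we set $\theta\equiv0$.

The size of the noise is measured by
\begin{align*}
\zeta_t&=\frac\tau{\sqrt n}+\|z_t\|+\mu_t,\qquad\mu_t=\max_\vt\big(\|\cM^\vt_t(\lambda^\vt)\|_*+\|\cM^\vt_t(D^\vt\psi_\vt)\|_*\big),\\
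\omega_t&=n^{-c_0}e^{-\gamma t}+\int_0^te^{-\gamma(t-s)}\zeta_sds.
\end{align*}

\begin{proposition}\label{prop:apriori}
If $\eta_1$ and $g_0$ are small enough, then on $\Omega_1$, for almost every $t\leq2T_n$ before the phase is frozen,
$$\|v_t\|\leq C\omega_t,\qquad|\dot\theta_t|\leq C(\omega_t+\zeta_t).$$
\end{proposition}

\begin{proof}
We have
$$\partial_tv_t=\cL v_t+\dot\theta_t\,\bar m_t'(\cdot+\theta_t)+E_t,\qquad E_t=(A\lambda_t)(\cdot+\theta_t)-u^n-w*(f'(u^0)v_t).$$
Testing against $\phi^0$ gives $|\dot\theta_t|\leq C\|E_t\|$. The sum of the last two terms is orthogonal to $\phi^0$. So \eqref{eq:semigroup} gives $\|v_t\|\leq Cy_t$, where
$$y_t=n^{-c_0}e^{-2\gamma t}+\int_0^te^{-2\gamma(t-s)}(\|E_s\|+\zeta_s)ds.$$

Let $\vt$ be the point of $n^{-1}\bZ$ closest to $\theta_t$, and write
$$A\lambda_t=A\rho^\vt+A(\lambda_t-\lambda^\vt(h_t))+A(\lambda^\vt(h_t)-\rho^\vt).$$
By Item 1 of Proposition \ref{prop:good}, the first term is $u^n_{\theta_t}+O(\zeta_t)$. We expand the second by Taylor's formula, using $|Sh_t|_n\leq C$. After rotation by $\theta_t$, it is $w*(f'(u^0)v_t)+O((g+\eta_1)\|v_t\|+\zeta_t)$. By \eqref{eq:main} and \eqref{eq:R}, the third has norm at most
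$$C\zeta_t+Cg\int_{t-\tau}^te^{-(t-s)/2}|\lambda_s-\lambda^\vt(h_s)|_nds.$$
For $s>0$ we have $|\lambda_s-\lambda^\vt(h_s)|_n\leq C(\|v_s\|+\zeta_s+|\theta_t-\theta_s|)$. For $s\leq0$ the bound is $C(n^{-c_0}+|\theta_t-\theta_0|)$. Writing the increments of $\theta$ as integrals of $\dot\theta$, we see that the last integral is at most
$$Cn^{-c_0}e^{-t/2}+C\int_0^te^{-(t-s)/2}\big(y_s+\zeta_s+\|E_s\|\big)ds\leq Cy_t.$$
Here we used $y_s\leq e^{2\gamma(t-s)}y_t$. Altogether $\|E_t\|\leq C(g+\eta_1)y_t+C\zeta_t$. For small $g+\eta_1$ this gives $\dot y_t\leq-\gamma y_t+C\zeta_t$, and so $y_t\leq C\omega_t$.
\end{proof}

\subsection{Quiet blocks}

We call $[t_k,t_{k+1}]$ the block $k$. Let $\Xi_k$ be the largest of the following numbers, where $\vt$ ranges over $n^{-1}\bZ$ and $s$ over the integers of $[t_k,t_{k+1})$:
\begin{gather*}
\tau,\qquad\max_j(N^j_{s+1}-N^j_s),\qquad\sqrt n\sup_{s\leq t\leq s+1}\|M_t-M_s\|_*,\qquad\sqrt n\int_s^{s+1}\mu_tdt,\\
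\sqrt n\,|\cM^\vt_{t_k-2\tau}(Y^\vt)|,\qquad\sqrt{\frac n\ell}\,\Big|\Big\langle\psi_\vt,M_{t_{k+1}}-M_{t_k}+\int_{t_k}^{t_{k+1}}\cM^\vt_t(\lambda^\vt)dt\Big\rangle_n\Big|.
\end{gather*}
Here $Y^\vt(h)=1\wedge(n^{-1}\operatorname{dist}_{\ell^1}(h,\cG^\vt))$, so that $[Y^\vt]\leq n^{-1/2}$.

By Proposition \ref{prop:gradient}, Lemma \ref{lem:exp} applies to each of the normalized scalar stochastic integrals involved. For the last one, we first exchange the two integrals. Jensen's inequality handles the sums over Fourier modes and the integral of $\mu_t$. The maxima are over polynomially many terms. Hence
$$\E[\exp(\Xi_k/C)\mid\cF_{t_{k-1}}]\leq e^\tau.$$
Let $\tilde\Xi_k=\Xi_k1_{\{\Xi_k>\ell^{1/4}\}}$. Then $\E[\exp(\tilde\Xi_k/2C)\mid\cF_{t_{k-1}}]\leq1+1/n$, and $\tilde\Xi_k$ is $\cF_{t_{k+1}}$-measurable. Treating even and odd $k$ separately, we find that the inequality
\begin{equation}\label{eq:sum}
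\sum_{k=k_0}^{k_0+\lceil2\sqrt n/\ell\rceil}\tilde\Xi_k\leq\frac{\sqrt n}{\ell^2}
\end{equation}
fails with probability at most $C\exp(-cn^{1/2-2\varepsilon/3})$. Let $\Omega_2\subset\Omega_1$ be the event that \eqref{eq:sum} also holds for all $0\leq k_0\leq2T_n$. Then $\P(\Omega_2)\to1$.

On $\Omega_2$ all the $\Xi_k$ under consideration are at most $\sqrt n/\ell^2$. Integrating by parts in $z$, we get for $t$ in block $k$,
\begin{equation}\label{eq:local}
\omega_t+\|z_t\|+\int_{\lfloor t\rfloor}^{t}\zeta_sds\leq Cn^{-c_0}e^{-\gamma t}+\frac C{\sqrt n}\sum_{k'\leq k}e^{-\gamma(t-t_{k'+1})_+}\Xi_{k'}.
\end{equation}
The right-hand side tends to $0$ uniformly. By Proposition \ref{prop:apriori}, the phase is not frozen before time $2T_n$, and the first two assertions of Theorem \ref{thm:drift} follow. With $\Xi_{-1}=0$, we also obtain
\begin{equation}\label{eq:crude}
\int_{t_k}^{t_{k+1}}|\dot\theta_t|dt\leq\frac{C\ell}{\sqrt n}(\Xi_{k-1}+\Xi_k)+Cn^{-c_0}1_{\{k=0\}}.
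\end{equation}

We say that block $k$ is \emph{quiet} if $k\geq2$, $t_k\leq T_n$ and $\Xi_{k-1}\vee\Xi_k\leq\ell^{1/4}$. For a quiet block, let $\vt$ be the point of $n^{-1}\bZ$ closest to $\theta_{t_k}$. Set $\delta_t=m_t-u^n_\vt$ and $d=\ell^{5/4}/\sqrt n$. On $\Omega_2$, for $t\in[t_k-3\tau,t_{k+1}]$, \eqref{eq:local} and Proposition \ref{prop:apriori} give
\begin{equation}\label{eq:quiet}
\|v_t\|+\|z_t\|\leq C\frac{\ell^{1/4}}{\sqrt n},\qquad|\theta_t-\vt|+\|\delta_t\|\leq Cd,\qquad\lambda_t-\lambda^\vt(h_t)=D^\vt(h_t)\delta_t+O(d^2).
\end{equation}
The last estimate holds for each coordinate, outside the spike times.

\begin{lemma}\label{lem:transfer}
There is an event $\Omega_3\subset\Omega_2$, with $\P(\Omega_3)\to1$, on which every quiet block satisfies
$$\int_{t_k-\tau}^{t_{k+1}}\cE^\vt(h_s)ds\leq3Ln^{-\kappa/2}.$$
\end{lemma}

\begin{proof}
Fix $k$ and $\vt$, and let $s_0=t_k-2\tau$. Using a countable dense subset of $\cG^\vt$, choose an $\cF_{s_0}$-measurable point $h'\in\cG^\vt$ whose $\ell^1$ distance to $h_{s_0}$ is within $1$ of the infimum. Let $h'_s=h_s+e^{-(s-s_0)}(h'-h_{s_0})$. This is the path produced from $h'$ by the true spikes.

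Suppose that $\Omega_2$ holds, that block $k$ is quiet with this value of $\vt$, and that the claimed bound fails. By Item 4 of Proposition \ref{prop:good} and \eqref{eq:forget}, $\pi^\vt Y^\vt\leq2/n$. Then \eqref{eq:main} and \eqref{eq:quiet} give $Y^\vt(h_{s_0})\leq Cd$. Hence $|h'-h_{s_0}|_{\ell^1}\leq n^{1/2+\kappa}$.

No neuron fires more than $C\ell^{5/4}\leq n^\kappa/2$ times in blocks $k-1$ and $k$. So both $h'$ and $h_{s_0}$ lie in $[0,n^\kappa]^n$, and $|h'-h_{s_0}|^2\leq n^{1/2+2\kappa}$. It follows that
\begin{equation}\label{eq:cost}
\int_{s_0}^{t_{k+1}}|\lambda_s-\lambda^\vt(h'_s)|^2ds\leq C(Lnd^2+n^{1/2+2\kappa})\leq n^{0.6}.
\end{equation}
For $s\geq s_0+\tau$, the difference $\cE^\vt(h_s)-\cE^\vt(h'_s)$ is negligible. So the path $(h'_{s_0+s})_{s\leq L}$ belongs to the event in \eqref{eq:G}.

We apply Lemma \ref{lem:change} conditionally on $\cF_{s_0}$. The probability that this last event and \eqref{eq:cost} both occur is at most $\exp(Cn^{0.6}-n^{0.7}/2)$. A union bound over at most $nT_n$ pairs $(k,\vt)$, with $\vt$ taken modulo $1$, concludes.
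\end{proof}

\begin{proposition}\label{prop:block}
On $\Omega_3$, every quiet block satisfies
$$\theta_{t_{k+1}}-\theta_{t_k}=\frac\ell{\sqrt n}\big(V_n(\vt)+O(\ell^{-1/4})\big).$$
\end{proposition}

\begin{proof}
Our choice of $\ell$ gives $\ell d(n^{-c_0}+d)\leq Cn^{-1/2}$. Let $p_t=\langle\phi_\vt,m_t\rangle$. By parity, $p_t=\langle\phi_\vt,\delta_t\rangle$. By \eqref{eq:adjoint} and \eqref{eq:quiet},
$$p_t=\langle\phi_\vt,u^n_{\theta_t}-u^n_\vt\rangle+O(\ell^{1/4}/\sqrt n)=\theta_t-\vt+O(\ell^{1/4}/\sqrt n).$$
Since $w*\phi=\psi$, we have the exact equation $dp_t=-p_tdt+\langle\psi_\vt,dN_t\rangle_n$. By \eqref{eq:quiet} it reads
\begin{equation}\label{eq:p}
dp_t=\Big(\langle\psi_\vt,\lambda^\vt(h_t)\rangle_n+\langle D^\vt(h_t)\psi_\vt-\phi_\vt,\delta_t\rangle_n+O(d^2)\Big)dt+\langle\psi_\vt,dM_t\rangle_n.
\end{equation}

By \eqref{eq:main} and Item 2 of Proposition \ref{prop:good}, $\|D^\vt(h_t)\psi_\vt-\phi_\vt\|_*\leq n^{-c_0}+\mu_t+Cd$. By \eqref{eq:norms}, the second and third terms in \eqref{eq:p} therefore contribute $O(n^{-1/2})$ over the block.

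By \eqref{eq:main}, the first term equals
$$\langle\psi_\vt,\rho^\vt\rangle_n+\langle\psi_\vt,\cM^\vt_t(\lambda^\vt)\rangle_n+\int_{t-\tau}^t\big\langle D^\vt(h_s)R^\vt_{t-s}(h_s)^\top\psi_\vt,\delta_s\big\rangle_nds+O(d^2).$$
Integrate this over the block. By Lemma \ref{lem:transfer}, the double integral is at most
$$Cd\int_{t_k-\tau}^{t_{k+1}}\cE^\vt(h_s)ds\leq Cd\ell n^{-\kappa/2}\leq Cn^{-1/2}.$$
The integral of the $\cM^\vt_t$ term and the martingale in \eqref{eq:p} add up to at most $\sqrt{\ell/n}\,\Xi_k\leq\ell^{3/4}/\sqrt n$ in absolute value. What remains is $\ell\langle\psi_\vt,\rho^\vt\rangle_n$, and Item 3 of Proposition \ref{prop:good} identifies it.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:drift}]
Work on $\Omega_3$, and let $[t',t]\subset[0,T_n]$ have length at most $\sqrt n$. Consider the parts of $[t',t]$ that are not covered by complete quiet blocks. By \eqref{eq:sum}, their total length is at most $C\sqrt n/\ell$. By \eqref{eq:sum} and \eqref{eq:crude}, the phase moves by at most $C/\ell+Cn^{-c_0}$ during them. We sum Proposition \ref{prop:block} over the remaining blocks and use \eqref{eq:quiet}. This gives
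$$\Big|\theta_t-\theta_{t'}-\frac1{\sqrt n}\int_{t'}^tV_n(\theta_s)ds\Big|\leq C\ell^{-1/4}+\frac C\ell\|V_n\|_\infty+\sup_{|x-x'|\leq Cd}|V_n(x)-V_n(x')|.$$
The right-hand side tends to $0$ in probability because $(V_n)$ is tight in $\mathcal C(\bT)$. This tightness is part of Theorem \ref{thm:CLT}, whose proof does not use the present section.
\end{proof}

\section{The central limit theorem for the drift}\label{sec:CLT}

The terms of the sum \eqref{eq:Vn} are dependent, because $r(\theta)$ depends on the whole matrix $J$. We show that this dependence goes through a parameter which lies in a fixed set of small metric entropy.

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
{\bf An adapted basis.} For $p\geq1$ and $\theta\in2^{-p}\bZ/\bZ$, define $p+1$ vectors by
$$s^0=2^{-p}\nu^0,\qquad s^{k+1}=F(u_\theta+gSs^k)+2^{-p}\nu^{k+1}\quad(0\leq k<p).$$
Each $\nu$ is a new standard Gaussian vector, independent of everything else. List all these vectors by increasing $p$, then $\theta$, then $k$. There are $d_p\leq Cp2^p$ of them up to level $p$. We denote by $\nu_{ik}$ the $i$-th coordinate of the noise in the $k$-th listed vector.

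The first $n$ listed vectors are almost surely linearly independent. Let $o_1,\ldots,o_n$ be their Gram--Schmidt orthonormalization. Each $o_k$ is a function of the noises and of $Jo_1,\ldots,Jo_{k-1}$. Given these, the restriction of $J$ to the orthogonal complement of $o_1,\ldots,o_{k-1}$ is still standard Gaussian, by induction. So the variables $\xi_{ik}=(Jo_k)_i$ are independent standard Gaussians, and they are independent of the noises. Extend each $\xi_i=(\xi_{ik})_k$ to an infinite sequence of such variables.

Set $y_n(\theta)=(n^{-1/2}o_k\cdot r(\theta))_{k\leq n}$, completed by zeros to an element of $\ell^2$. Then
$$(Sr(\theta))_i=\xi_i\cdot y_n(\theta),\qquad y_n(\theta)\cdot y_n(\theta')=\langle r(\theta),r(\theta')\rangle_n.$$
With probability tending to $1$, $\|S\|\leq3$ and the first $n$ noises satisfy $|\nu|_n\leq2$. By contraction, $r$ is then $C$-Lipschitz in $\theta$ for $|\cdot|_n$. Moreover, when $d_p\leq n$, each $r(\theta)$ is within $C2^{-p}$ of a listed vector of level $p$. So $y_n$ is a $C$-Lipschitz curve in the deterministic compact set
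$$\cK=\big\{y\in\ell^2:\ |y|\leq C,\ |(y_k)_{k>d_p}|\leq C2^{-p}\text{ for all }p\big\}.$$
For small $\delta$, the logarithm of the $\delta$-covering number of $\cK$ is at most $C\delta^{-1}\log^2(1/\delta)$. Its square root is integrable at $0$.

{\bf The curve converges.} We prove two facts by induction on $k$. First, the coordinates of the $k$-th listed vector in the basis $(\sqrt n\,o_l)_{l\leq k}$ converge in probability to constants. Second, $\sqrt n\,o_k$ is within $o(1)$ in $|\cdot|_n$, in probability, of the vector $(\beta_k(x_i,(\xi_{il})_{l<k},(\nu_{il})_{l\leq k}))_i$, for a fixed Lipschitz function $\beta_k$.

Suppose these facts hold before rank $k$. The first fact shows that the $k$-th listed vector has an approximation of the second kind. The law of large numbers then gives the convergence of its norm and of its products with $\sqrt n\,o_l$, $l<k$. Because of the new noise, the norm of its orthogonal part has a limit of at least $2^{-p}$. Both facts follow at rank $k$.

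Approximating $r(\theta)$ by listed vectors, we deduce that $y_n(\theta)$ converges in probability to a deterministic $y(\theta)\in\cK$. The convergence is uniform in $\theta$ by the Lipschitz bound. The same approximation and the law of large numbers give
$$y(\theta)\cdot y(\theta')=\int_\bT\E\big[F(u_\theta(x)+g\xi_1\cdot y(\theta))F(u_{\theta'}(x)+g\xi_1\cdot y(\theta'))\big]dx.$$
By uniqueness in \eqref{eq:q} and \eqref{eq:Gamma}, $|y(\theta)|^2=q$ and $y(\theta)\cdot y(\theta')=\Gamma(\theta'-\theta)$.

{\bf An empirical process.} For deterministic $(\theta,y)\in\bT\times\cK$, let
$$X_n(\theta,y)=\frac1{\sqrt n}\sum_i\psi_\theta(x_i)\Big(F(u_\theta(x_i)+g\xi_i\cdot y)-\E F(u_\theta(x_i)+g\xi_i\cdot y)\Big).$$
The summands are independent. The increments of $X_n$ are sub-Gaussian for the distance $C(|\theta-\theta'|+|y-y'|)$, uniformly in $n$. By Fact 5, the expected modulus of continuity of $X_n$ tends to $0$ uniformly in $n$. The continuous version agrees with the displayed formula for all finitely supported $y$.

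The total centering term is $\sqrt n$ times a Riemann sum of a Lipschitz function which is odd about $\theta$. So it is $O(n^{-1/2})$, uniformly in $(\theta,y)$. Consequently
$$V_n(\theta)=X_n(\theta,y_n(\theta))+O(n^{-1/2})=X_n(\theta,y(\theta))+o(1),$$
uniformly in $\theta$ and in probability. The processes $X_n(\cdot,y(\cdot))$ are tight. By Lindeberg's theorem, their finite-dimensional laws converge to Gaussian laws with covariance \eqref{eq:K}.
\end{proof}

\section{Pinning and lifetime of the bump}\label{sec:life}

\begin{proof}[Proof of Corollary \ref{cor:pinning}]
We start with Item 2. Since $K$ is smooth, $V$ has smooth paths. Expanding \eqref{eq:Gamma} and \eqref{eq:K} in $g$ gives, uniformly in $\theta$,
$$K(\theta)=g^2\,\langle\phi^0,\phi^0_\theta\rangle\,\langle f(u^0),f(u^0_\theta)\rangle+O(g^3).$$
The first bracket is positive at $\theta=0$ and has zero mean, and the second is positive. So $K(0)>0$ and $K$ is not constant. The integral of the product of the brackets is $\sum_k|\langle e_k,\phi^0\rangle|^2|\langle e_k,f(u^0)\rangle|^2$. It is positive, because $\phi^0$ is a non-zero multiple of $(f(u^0))'$. So $\int K>0$.

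Thus $V$ is the sum of a non-degenerate Gaussian constant and an independent non-zero process of zero spatial mean. Each of the events ``$V$ has a zero'' and ``$V$ has no zero'' has positive probability. The other claims follow from Fact 6, since stable and unstable zeros alternate.

By Skorokhod's representation we may assume that $V_n\to V$ and that the errors in Theorem \ref{thm:drift} tend to $0$, almost surely. By Gronwall's lemma, on every interval of length $\sqrt n$ in $[0,T_n]$, the rescaled phase is uniformly $o(1)$-close to the solution of $\dot\Theta=V(\Theta)$ with the same starting point. This gives Item 1.

Almost surely $V(0)\neq0$. If $V$ has a zero, $\Theta$ therefore converges to a zero $\Theta_\infty$ with $V'(\Theta_\infty)<0$. The flow preserves every small interval centered at $\Theta_\infty$, and its time-one map sends this interval into its interior. So the phase enters such an interval after a time $O(\sqrt n)$ and stays within $o(1)$ of it until $T_n$. If $V$ has no zero, then $\int_0^{\theta_t}1/V$ increases by $1+o(1)$ on each interval of length $\sqrt n$. Item 3 follows.
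\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:life}]
The lower bound is contained in Theorem \ref{thm:drift}. For the upper bound, generate the spikes after time $0$ by thinning independent Poisson measures $\Pi^j$ on $\bR_+\times[0,\|f\|_\infty]$, as in \cite{BM}.

Let $B$ and $t_*$ be large constants, to be chosen. Let $\sigma$ be the first positive integer such that $\Pi^1$ has at least $B\sqrt n$ points in $(\sigma-1,\sigma]\times[0,\inf f]$. All these points are spikes. The unit intervals are independent trials, each with success probability at least $\exp(-CB\sqrt n\log n)$. So $\sigma\leq\exp(2CB\sqrt n\log n)$ with probability tending to $1$.

The time $\sigma$ is independent of $(\Pi^j)_{j\neq1}$. By Lemma \ref{lem:domination}, with probability tending to $1$, for all $t\in[\sigma,\sigma+t_*]$,
$$Be^{-t_*-1}\leq b_t:=h^1_t/\sqrt n\leq n^{1/4},\qquad\sum_{j\neq1}(h^j_t)^2\leq Cn.$$
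Suppose that $\sigma_\eta>\sigma+t_*$. For each such $t$ there is then an angle $\theta$ with
$$|\lambda_t-f(u_\theta+gb_tJ_{\cdot1})|_n\leq C(\eta+g).$$
By Hoeffding's inequality and a union bound over a net of polynomial size,
$$\sup_{\theta\in\bT,\ 0\leq b\leq n^{1/4}}\big\|f(u_\theta+gbJ_{\cdot1})-f^{[b^2]}(u_\theta)\big\|_*\to0\quad\text{in probability.}$$
Since $f$ is bounded, $f^{[b^2]}$ is $C/(gb)$-Lipschitz. So the oscillation of $A\lambda_t$ over $\bT$ is at most $C(\eta+g+e^{t_*}/(gB))+o(1)$.

Since $\sigma$ is a stopping time, the martingale part of $m$ over $[\sigma,\sigma+t_*]$ tends to $0$ in probability. The oscillation of $m_{\sigma+t_*}$ is therefore at most
$$C\big(e^{-t_*}+\eta+g+e^{t_*}/(gB)\big)+o(1).$$
Take $\eta$ and $g_0$ small, then $t_*$ large, and then $B$ large. This bound is then less than half the oscillation of $u^0$. On the other hand, $m_{\sigma+t_*}$ is uniformly within $C(\eta+g^2)$ of a rotation of $u^0$. This is a contradiction, so $\sigma_\eta\leq\sigma+t_*$ with probability tending to $1$.
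\end{proof}

\appendix
\section{Lemmas}\label{app}

In the three lemmas, $N$ is a point process with $n$ components and no simultaneous jumps, whose intensities $\lambda^j_t$ lie in $[\inf f,\|f\|_\infty]$. We write $M$ for its compensated version.

\begin{lemma}\label{lem:exp}
Let $H$ be a predictable $\bR^n$-valued process with $|H_s|\leq C$ and $\int_{t_0}^\infty|H_s|^2ds\leq C$. Then $\E[\exp(\sup_t|\int_{t_0}^tH\cdot dM|)\mid\cF_{t_0}]$ is bounded by a constant independent of $n$.
\end{lemma}

\begin{proof}
The process $\exp\big(2\int H\cdot dM-\sum_j\int(e^{2H^j}-1-2H^j)\lambda^jds\big)$ is a supermartingale, and the sum in the exponent is bounded. The same holds for $-H$. So the supremum exceeds $x$ with conditional probability at most $Ce^{-2x}$.
\end{proof}

\begin{lemma}\label{lem:change}
On a bounded time interval, let $\lambda'$ be a predictable functional of the spikes with values in $[\inf f,\|f\|_\infty]^n$. Let $\P'$ be the law of the point process with intensity $\lambda'$. For every set $\mathcal B$ of spike paths and every $x>0$,
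$$\P\Big(N\in\mathcal B,\ \int|\lambda_s-\lambda'_s|^2ds\leq x\Big)\leq e^{Cx}\,\P'(\mathcal B)^{1/2}.$$
\end{lemma}

\begin{proof}
By Girsanov's theorem there is an equivalent measure $\tilde\P$ under which $N$ has intensity $\lambda'$, and hence law $\P'$. The density $d\P/d\tilde\P$ is the stochastic exponential of $\sum_j\int(\lambda^j/\lambda'^j-1)(dN^j-\lambda'^jds)$. Stop it when $\int|\lambda-\lambda'|^2$ exceeds $x$. The stopped density has second moment at most $e^{Cx}$ under $\tilde\P$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{lemma}\label{lem:domination}
The vector $(\int_{-\infty}^te^{-(t-s)}dN^j_s)_j$ is stochastically dominated by a vector $X$ of independent, identically distributed variables. They have all exponential moments and satisfy $\E X_j^2=\|f\|_\infty/2+\|f\|_\infty^2$. For $C$ large, $\P(|X|_n>C)\leq2e^{-\sqrt n}$. The supremum of $h^j$ over $[t-1,t]$ is at most $e\,h^j_t$.
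\end{lemma}

\begin{proof}
By thinning, the $N^j$ are subsets of independent Poisson processes of rate $\|f\|_\infty$. Let $X_j$ be the corresponding integrals. We have $\P(\max_jX_j>\sqrt n)\leq Cne^{-2\sqrt n}$. Since $(X_j^2\wedge n)/\sqrt n\leq X_j$, we also have $\E\exp((X_j^2\wedge n)/\sqrt n)\leq1+C/\sqrt n$. Markov's inequality gives the bound on $|X|_n$. The last claim holds because $e^th^j_t$ is non-decreasing.
\end{proof}

We also use the following standard facts. See \cite{Ver} for Facts 1--4, \cite[Section 2.2]{VW} for Fact 5 and \cite{AW} for Fact 6.

\begin{enumerate}
\item $\P(\|S\|>3)\leq2e^{-cn}$.
\item (Gaussian concentration.) An $a$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $x$ with probability at most $2e^{-cx^2/a^2}$.
\item (Gaussian interpolation.) Let $\chi\in\mathcal C^2_b(\bR^k)$, and let $Z_s$ be centered Gaussian with covariance $\Sigma+s(\Sigma'-\Sigma)$, where $\Sigma$ and $\Sigma'$ are positive semi-definite. Then $\frac d{ds}\E\chi(Z_s)=\frac12\sum_{i,j}(\Sigma'-\Sigma)_{ij}\E\,\partial_i\partial_j\chi(Z_s)$.
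\item (Hoeffding and Hanson--Wright inequalities.) For a vector $\epsilon$ of independent uniform signs, $\P(|v\cdot\epsilon|>x)\leq2e^{-x^2/(2|v|^2)}$ and
$$\P(|\epsilon^\top B\epsilon-\operatorname{tr}B|>x)\leq2\exp\big(-c\min(x^2/\|B\|_{HS}^2,\,x/\|B\|)\big).$$
\item (Dudley's bound.) Suppose that a separable process has sub-Gaussian increments for a distance with covering numbers $\mathcal N(\cdot)$. Then its expected modulus of continuity at scale $\delta$ is at most $C\int_0^\delta\sqrt{\log\mathcal N(x)}\,dx$.
\item (Bulinskaya's lemma and Rice's formula.) Let $V$ be a smooth centered stationary Gaussian process on $\bT$ with covariance $K$, where $K(0)>0$. Almost surely all its zeros are simple, and their mean number is $\pi^{-1}\sqrt{-K''(0)/K(0)}$.
\end{enumerate}

\end{document}
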